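\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{example}[para]{\bf Example}
\theoremstyle{definition}
\newtheorem{dfn}[para]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\newenvironment{numequation}{\addtocounter{para}{1}\begin{equation}}{\end{equation}}
\renewcommand{\theequation}{\thepara}

\newcommand{\bG}{{\bf G}}
\newcommand{\Gsc}{{\bf G}^{\rm sc}}
\newcommand{\oG}{\overline{G}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frk}{{\mathfrak k}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frz}{{\mathfrak z}}
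\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\sub}{\subset}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\md}{\mbox{-}{\rm mod}}
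\newcommand{\Dlambda}{D(G)\md_{|\lambda|}}
\newcommand{\Dmu}{D(G)\md_{|\mu|}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A converse to the translation principle]{A converse to the translation principle for locally analytic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a $p$-adic reductive group without anisotropic simple factors, and let $D(G)$ be its locally analytic distribution algebra. We determine all linear equivalences between categories of $D(G)$-modules with a fixed central character and a fixed generalized infinitesimal character. Each of them is a translation functor, twisted by an isomorphism of the groups modulo their centers. In particular, the sufficient conditions for equivalence found by Jena, Lahiri and Strauch are also necessary, up to automorphisms, when the group is split, semisimple and simply connected. For $\GL_n$ and other reductive groups we give the corresponding necessary and sufficient condition.
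\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\setcounter{subsection}{1}

By the translation principle of Jantzen and Bernstein--Gelfand \cite{BG}, the category of modules over a reductive Lie algebra with a given generalized infinitesimal character does not change when the character is moved by an integral weight within its facet. Jena, Lahiri and Strauch \cite{JLS} carried this principle over to locally analytic representations of $p$-adic groups. We show here that, for $p$-adic groups, translations and automorphisms account for all equivalences between such categories.

\vskip8pt

{\it The translation principle.} Let $E/F/\Qp$ be finite extensions, $\bG$ a connected reductive group over $F$, and $G=\bG(F)$. Let $D(G)$ be the algebra of $E$-valued locally $F$-analytic distributions on $G$, and let $\Dlambda$ be the category of $D(G)$-modules with generalized infinitesimal character $\chi_\lambda$. For split $\bG$, the main theorem of \cite{JLS} (Thm. 3.2.1 there) says that the translation functor $\Dmu\ra\Dlambda$ is an equivalence provided that

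\begin{itemize}
\item[(i)] $\lambda-\mu$ is the derivative of an algebraic character of the maximal torus;
\item[(ii)] the weights $\lambda$ and $\mu$ are anti-dominant;
\item[(iii)] they have equal stabilizers for the dot-action of the Weyl group.
\end{itemize}

\vskip8pt

{\it A necessary and sufficient condition.} Throughout the paper we assume:

\begin{itemize}
\item[(H)] $\bG$ is not a torus, it splits over $E$, and no simple factor of its adjoint group is anisotropic over $F$.
\end{itemize}

This covers all split groups other than tori, and also their restrictions of scalars. Let $Z$ be the center of $G$, put $\oG=G/Z$, and let $\frs$ be the derived algebra of $\Lie(G)$. For an integral weight $\nu$, let $L(\onu)$ be the irreducible finite-dimensional module with extremal weight $\nu$.

\vskip8pt

{\bf Theorem 1.} (Thm. \ref{criterion}) {\it Suppose that every automorphism of $\frs$ is induced by an automorphism of $\bG$, and that $\lambda|_{\Lie(Z)}$ is the derivative of a character $Z\ra E^\times$. Then $\Dlambda$ and $\Dmu$ are equivalent as $E$-linear categories if and only if there are an automorphism $\sigma$ of $\bG$ and weights $\lambda',\mu'$, with $\chi_{\lambda'}=\chi_\lambda$ and $\chi_{\mu'}=\chi_\mu\circ\sigma$, which satisfy {\rm (ii)}, {\rm (iii)} and}

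\begin{itemize}
\item[(i$'$)] {\it $\nu=\lambda'-\mu'$ is integral, and $L(\onu)$ lifts to a locally analytic representation of $G$.}
\end{itemize}

\vskip8pt

The first hypothesis holds if $\bG$ is simply connected, adjoint, $\GL_n$ or ${\rm GSp}_{2n}$. The second is empty for semisimple $\bG$, and always holds after a finite extension of $E$. If $\bG$ is split, semisimple and simply connected, then (i$'$) is the same as (i), so the conditions of \cite{JLS} are optimal. In general (i$'$) is strictly weaker than (i), cf. \ref{examples}.

\vskip8pt

{\it Classification of the equivalences.} Theorem 1 follows from a result which needs neither of its two hypotheses, and which allows two different groups. For a character $\omega$ of $Z$ with $\rmd\omega=\lambda|_{\Lie(Z)}$, let $\cM(\bG,\lambda,\omega)\sub\Dlambda$ be the subcategory with central character $\omega$. If $\bG$ is semisimple, $\Dlambda$ is the product of these finitely many subcategories. In \ref{twisted dfn} we define {\it twisted translation functors}
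\[\cT_{\theta,L}(M)=\pr_{|\lambda|}(L\ot_E M)\;,\]
where $\theta:\oG_1\ra\oG_2$ is an algebraic isomorphism and $L$ is a suitable finite-dimensional representation of the fiber product of $G_1$ and $G_2$ along $\theta$.

\vskip8pt

{\bf Theorem 2.} (Prop. \ref{twisted equivalence} and Thm. \ref{classification}) {\it Let $\bG_1$ and $\bG_2$ satisfy {\rm (H)}. The $E$-linear equivalences
\[\cM(\bG_2,\mu,\omega_2)\longrightarrow\cM(\bG_1,\lambda,\omega_1)\]
are, up to isomorphism, exactly the twisted translation functors.}

\vskip8pt

Thus each of these categories determines the group $\oG$. The equivalences are not assumed to be continuous, or to be compatible with restriction to subgroups. There is no condition on $p$, and the weights may be singular or non-integral. Theorem \ref{strict} gives the same classification for modules with an infinitesimal character in the strict sense.

Two cases are not settled here. We do not treat groups with anisotropic simple factors. We also do not know whether an equivalence which is defined only on the subcategories of coadmissible modules must be a twisted translation functor.

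\vskip8pt

{\it Relations with earlier work.} Since \cite{JLS}, translation functors have been applied to irreducibility questions by Abe and Herzig \cite{AH}, and to the $p$-adic Langlands correspondence by Ding \cite{Di1,Di2} and Wu \cite{Wu}. Li, Su and Wu extend them to solid representations \cite[App. B]{LSW}. The center of $D(G)$ was computed by Kohlhaase \cite{Koh}, and Le, Strauch and Wang identify it with the center of the category of solid locally analytic representations \cite{LeSW}. To our knowledge, no converse to the theorem of \cite{JLS} was known. The closest result we know is Hodges' classification of the primitive quotients of $U(\mathfrak{sl}_2)$ up to Morita equivalence \cite{Ho}, which uses traces on $K_0$. Those algebras have many non-linear automorphisms \cite{Dix}, so the rigidity in Theorem 2 comes from the group and not from its Lie algebra.

\vskip8pt

{\it Method of proof.} An equivalence gives an invertible bimodule $Q$ over two central quotients of distribution algebras. In section \ref{supports} we show that the elements of $Q$ have supports in $\oG_1\cong\oG_2$, just as distributions do. In section \ref{algebraicity} we show that the part of $Q$ supported at the identity is the completion of a Harish-Chandra bimodule, to which \cite{BG} applies. Both steps use that the groups are not compact. Section \ref{equivalences} passes from strict to generalized infinitesimal characters.

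Several ideas are borrowed. The Banach algebras in \ref{completions} are the affinoid enveloping algebras of Ardakov and Wadsley \cite{AW}. Lemma \ref{hump} is the gliding hump argument of automatic continuity theory \cite{Si}. The argument in \ref{decomposition} is modelled on the use of normalizers and finite-index bimodules in von Neumann algebras, cf. \cite[sec. 8]{IPP}, and on the role of normal subgroups in \cite{EG}.

\vskip8pt

{\it Notation.} We write $\fo$ for the ring of integers of $E$, $\frg=\Lie(G)$, and $\frz_E$ for the center of $U(\frg_E)$. An element $x\in\frg$ is regarded as the distribution $\frac{d}{dt}\delta_{\exp(tx)}|_{t=0}$. Weights are $E$-linear forms on a split Cartan subalgebra of $\frg_E$ or $\frs_E$. The character $\chi_\lambda$ is that of the Verma module $M(\lambda)$ with highest weight $\lambda$. We put $\frm_\lambda=\ker\chi_\lambda$ and $U_\lambda=U(\frg_E)/\frm_\lambda U(\frg_E)$. A module lies in $\Dlambda$ if each of its elements is killed by a power of $\frm_\lambda$, and $\pr_{|\lambda|}$ denotes the projection to this part.

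The Weyl group is $W$, and $W^\circ_\lambda$ is the stabilizer of $\lambda$ for the dot-action. A weight $\lambda$ is {\it anti-dominant} (resp. {\it dominant}) if $\pair{\lambda+\rho}{\alpha^\vee}\notin\Z_{\ge1}$ (resp. $\notin\Z_{\le-1}$) for all positive roots $\alpha$. We denote by $\Gsc$ the split simply connected $E$-group with Lie algebra $\frs_E$. A vector in an $\frs_E$-module is {\it finite} if it generates a finite-dimensional submodule. On algebras and bimodules, $\frs_E$ acts by commutators. All functors are $E$-linear, and $E$ acts centrally on all bimodules.

\section{Twisted translation functors}

\subsection{Categories with fixed characters}

\begin{para}\label{group facts}{\it The group $\oG$.} This is an open subgroup of finite index in $\bG_{\rm ad}(F)$, and $\Ad$ embeds it as a closed subgroup of $\GL(\frs)$. Let $\frn^\pm$ be the nilradicals of two opposite minimal parabolic $F$-subgroups. There is $t\in G$ such that $\Ad(t)^{\pm j}\ra0$ on $\frn^\pm$ as $j\ra\infty$. By (H), $\frn^+_E$ meets every simple factor of $\frs_E$. We use the following standard facts, cf. \cite{PR,Ti}.

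\begin{itemize}
\item[(G1)] Only the identity of $\oG$ has a relatively compact conjugacy class. (Conjugation by powers of $t$ shows that such an element, and each of its conjugates, normalizes $\frn^+$.)
\item[(G2)] Every ascending chain of compact open subgroups of $\oG$ is stationary. (Each fixes a point of the building, so their volumes are bounded.)
\item[(G3)] The abelianization of $\oG$ is finite.
\item[(G4)] The groups $\exp(\frn_E^\pm)$ generate $\Gsc(E)$, and every root vector of $\frs_E$ is conjugate under $\Gsc(E)$ to an element of $\frn^+_E$.
\end{itemize}
\end{para}

\begin{para}{\it Triples.} A {\it triple} $(\bG,\lambda,\omega)$ consists of a group satisfying (H), a weight $\lambda$, and a locally analytic character $\omega:Z\ra E^\times$ with $\rmd\omega=\lambda|_{\Lie(Z)}$. We put
\[D=D(G)\ot_{D(Z)}E_\omega\;,\qquad A=D/\frm_\lambda D\;.\]
Then $\cM(\bG,\lambda,\omega)$ consists of the $D$-modules in $\Dlambda$, and it contains $A\md$. When two triples $(\bG_1,\lambda,\omega_1)$ and $(\bG_2,\mu,\omega_2)$ are given, we write $\cM_1,\cM_2$ for their categories and $A,B$ for their algebras.
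\end{para}

\subsection{Definition and first properties}

\begin{dfn}\label{twisted dfn}
Let $\theta:\bG_{1,\rm ad}\ra\bG_{2,\rm ad}$ be an $F$-isomorphism with $\theta(\oG_1)=\oG_2$. Identify $\frs_1=\frs_2=\frs$ by $\rmd\theta$, and put
\[\tG=\{(g_1,g_2)\in G_1\times G_2\mid\theta(g_1Z_1)=g_2Z_2\}\;.\]
Let $L$ be a locally analytic representation of $\tG$ such that
\begin{itemize}
\item[(a)] $Z_1\times Z_2$ acts on $L$ by $\omega_1\ot\omega_2^{-1}$;
\item[(b)] $L|_{\frs_E}\cong L(\onu)$ for an integral weight $\nu=\lambda'-\mu'$, where $\lambda',\mu'$ are anti-dominant weights of $\frs_E$ with $W^\circ_{\lambda'}=W^\circ_{\mu'}$, which define the restrictions of $\chi_\lambda,\chi_\mu$ to the center of $U(\frs_E)$.
\end{itemize}
The {\it twisted translation functor} $\cT_{\theta,L}:\cM_2\ra\cM_1$ sends $M$ to $\pr_{|\lambda|}(L\ot_EM)$.
\end{dfn}

The module structure is the following. Multiplication by matrix coefficients defines a homomorphism $D(\tG)\ra\End_E(L)\ot_ED(\tG)$ with $\delta_g\mapsto g\ot\delta_g$. If $D(\tG)$ acts on $M$ through $D(G_2)$, it therefore acts on $L\ot_EM$. By (a), this action factors through $D(G_1)$ and has central character $\omega_1$.

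\begin{prop}\label{twisted equivalence}
The functor $\cT_{\theta,L}$ is an equivalence.
\end{prop}

\begin{proof}
As in \cite{JLS}, we reduce to the Lie algebra. Evaluation and coevaluation for $L$ make $M\mapsto\pr_{|\mu|}(L^*\ot_EM)$ adjoint to $\cT_{\theta,L}$. On the underlying $U(\frs_E)$-modules this is the usual adjunction between the translation functors $T^{\lambda'}_{\mu'}$ and $T^{\mu'}_{\lambda'}$. By (b) and \cite[4.1]{BG}, cf. \cite[sec. 3.1]{JLS}, these are equivalences. Hence the unit and the counit are bijective.
\end{proof}

\section{Central quotients of the distribution algebra}

We fix a triple and write $U=U_\lambda$. Inversion on $G$ identifies $A^{\rm op}$ with the algebra of another triple. So every statement below has a mirror image, with left and right exchanged.

\subsection{Completions}\label{completions}

\begin{para}{\it Supports.} Fix a Chevalley lattice $\frs_\fo\sub\frs_E$, and let $|\cdot|$ be the norm with unit ball $\frs_\fo$. Put $\frh=\frs\cap\frs_\fo$ and $N_n=\exp(p^{n+2}\frh)$ for $n\ge n_0$, where $n_0$ is large. We regard $N_n$ as a subgroup of both $G$ and $\oG$. It is open in $\oG$ and normal in $N_{n_0}$. Open subgroups of $N_{n_0}$ are called {\it small}.

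For a compact open set $\Sigma\sub\oG$, let $A_\Sigma\sub A$ be the image of the distributions supported over $\Sigma$. It is a separable Fr\'echet space. If $H$ is small, then $A_H$ is the quotient of $D(H)$ by the ideal generated by $\frm_\lambda\cap U(\frs_E)$, and
\[A=\bigoplus_{g\in\oG/H}\delta_gA_H=\bigoplus_{g\in H\backslash\oG}A_H\delta_g\;.\]
Here $\delta_g$, for $g\in\oG$, is defined up to a scalar. We put $A_n=A_{N_n}$.
\end{para}

\begin{lemma}\label{norms}
For $n\ge n_0$ there are multiplicative norms $\|\cdot\|_n$ on $U$, with completions $R_n$, which have the following properties.
\begin{enumerate}
\item[(i)] $\|[a,b]\|_n\le|p|^n\|a\|_n\|b\|_n$. Moreover, $\epsilon|p|^{-n}|x|\le\|x\|_n\le|p|^{-n}|x|$ for $x\in\frs_E$, with $\epsilon>0$ independent of $n$.
\item[(ii)] $\|\cdot\|_n$ is equivalent to the norm whose unit ball is the image of $U(p^n\frs_\fo)$. The ring $R_n$ is noetherian and flat over $U$, and $R_{n+1}\sub R_n$.
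\item[(iii)] $\bigcap_jx^jR_n=0$ for $0\ne x\in\frs_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Fl$ be the flag scheme over $\fo$, and $\cN$ the nilpotent cone. We have $\gr\,U=E[\cN]=\cO(T^*\Fl_E)$ by \cite{Kos}. Hence the action by twisted differential operators on the big cell embeds $U$ into a Weyl algebra, and the order filtration induces the PBW filtration. An element $x\in\frs_\fo$ maps to $v_x+f_x$, where $v_x$ is a vector field with coefficients in $\fo[z]$ and $f_x\in E[z]$. Put
\[\Big\|\sum a_{\beta\gamma}z^\beta\partial^\gamma\Big\|_n=\max|a_{\beta\gamma}|\,|p|^{-n|\gamma|}\;.\]
The commutator estimate is clear. The unit ball of the Weyl algebra reduces to a commutative polynomial ring over the residue field, so the norm is multiplicative. Since $x\mapsto v_x$ is injective, we can choose $n_0$ so that $\|f_x\|_n<\|v_x\|_n$ for $x\ne0$. This gives (i). It also shows that $x$, scaled to norm one, reduces to a non-constant polynomial, which gives (iii). The inclusions $R_{n+1}\sub R_n$ hold because they hold for the completed Weyl algebras.

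Let $\Lambda$ be the unit ball of $U$. The symbol of an element of $\Lambda$ of order $k$ lies in $p^{nk}\Gamma(\Fl,{\rm Sym}^kT_\Fl)$, because the big cell is dense in the special fiber. The sum of these modules is finite over ${\rm Sym}(p^n\frs_\fo)$, since the moment map is proper. So $\Lambda$ is finite over the image of $U(p^n\frs_\fo)$, and the two norms are equivalent. In particular $\Lambda$ is noetherian, and its $p$-adic completion is noetherian and flat over it.
\end{proof}

Let $\cF_n$ be the division ring of fractions of $R_n$. The norm and the commutator estimate extend to $\cF_n$. In particular
\begin{numequation}\label{inner estimate}
\|ubu^{-1}-b\|_n\le|p|^n\|b\|_n\qquad(u\in\cF_n^\times,\ b\in\cF_n)\;,
\end{numequation}
and $\ad(x)$ has operator norm at most $|x|$ on $\cF_n$.

\begin{para}{\it The Fr\'echet topology.} The exponential series defines a map $N_n\ra R_n^\times$, which extends to a continuous homomorphism $A_n\ra R_n$. For small $H$ one has, topologically,
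\begin{numequation}\label{presentation}
A_H=\varprojlim_nA_H\ot_{A_n}R_n=\varprojlim_nR_n\ot_{A_n}A_H\;.
\end{numequation}
Indeed, the same formula for $D(H)$, with $\widehat{U(p^n\frs_\fo)}[1/p]$ in place of $R_n$, is the standard description of $D(H)$ by distributions of finite radius, cf. \cite[sec. 5.2, 5.3]{Em} and \cite[sec. 1.4]{Koh}. It passes to the quotient by \ref{norms} (ii), because $D(H)$ is a Fr\'echet--Stein algebra \cite[3.7, 5.1]{ST}.
\end{para}

\begin{lemma}\label{outer}
There is a constant $c$ with the following property. If $n\ge n_0+c$, $g\in\oG$, $u\in\cF_n^\times$, and $uxu^{-1}=\Ad(g)x$ for all $x\in\frs$, then $g\in N_{n-c}$.
\end{lemma}

\begin{proof}
By (\ref{inner estimate}) and \ref{norms} (i), we have $|\Ad(g)x-x|\le\epsilon^{-1}|p|^n|x|$.
\end{proof}

\begin{prop}\label{domain}
The maps $A_n\ra R_n$ are injective. For small $H$, the ring $A_H$ is a left and right Ore domain.
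\end{prop}

\begin{proof}
It suffices to prove injectivity for $n=n_0$. Let $a$ be in the kernel. For $n\ge n_0+c$ write $a=\sum\delta_ha_h$, with $h\in N_{n_0}/N_n$ and $a_h\in A_n$. The lines $\delta_h\cF_n\sub\cF_{n_0}$ are simple $(U,\cF_n)$-bimodules. By \ref{outer}, two of them are non-isomorphic if the elements $h$ lie in different cosets of $N_{n-c}$. Hence the partial sum of the $\delta_ha_h$ over each coset of $N_{n-c}$ vanishes in $R_{n_0}$. As $R_{n-c}\sub R_{n_0}$, the image of $a$ in $A_{n_0}\ot_{A_{n-c}}R_{n-c}$ is zero. So $a=0$ by (\ref{presentation}).

Thus $A_H$ is a domain. If it were not Ore, there would be an injection of modules $A_H^2\ra A_H$. By flatness \cite[3.2]{ST}, there would be such an injection over one of the nonzero noetherian Banach algebras of the Fr\'echet--Stein structure. This is impossible.
\end{proof}

\subsection{Isotypic expansions}

The {\it size} of an irreducible finite-dimensional $\frs_E$-module $L(\xi)$ is $s(\xi)=\max_\alpha|\pair{\xi+\rho}{\alpha^\vee}|$, taken with the real absolute value. A finite vector $y$ has isotypic components $y_\xi$. It has size $\le j$ if $y_\xi=0$ whenever $s(\xi)>j$.

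\begin{lemma}\label{expansion}
There are $\kappa\ge1$ and central elements $z_{\xi,k}\in U(\frs_E)$, for $k\ge s(\xi)$, with the following property. Let $Y$ be a Banach $\frs_E$-module on which $\frs_\fo$ acts with norm $\le1$. Let $y=\sum_{j\ge1}y_j$, where $y_j$ is finite of size $\le j$ and $\|y_j\|\le C|p|^{\kappa j}$. Then $y_\xi:=\sum_j(y_j)_\xi$ converges, and
\[\|y_\xi\|\le C|p|^{s(\xi)}\;,\qquad y=\sum_\xi y_\xi\;,\qquad\|z_{\xi,k}\,y-y_\xi\|\le C|p|^k\;.\]
\end{lemma}

\begin{proof}
Use the simple coroots as coordinates $x_1,\ldots,x_l$ on weight space, and let $(a_i)$ be the coordinates of $\xi+\rho$. Put
\[f(x)=\prod_{i=1}^l\ \prod_{-k\le j\le k,\ j\ne a_i}\frac{x_i-j}{a_i-j}\;.\]
Let $z_{\xi,k}$ correspond to $\sum_{w\in W}f(wx)$ under the Harish-Chandra isomorphism. On vectors of size $\le k$ it acts as the projection to the $\xi$-component. This polynomial has degree $\le2kl$, and its denominators divide $(2k)!^{\,l}$. The ring $\Z_p[x]^W$ has finitely many homogeneous generators. Lifting them to $U(\frs_E)$, we find $\kappa$ such that $z_{\xi,k}\in p^{-(\kappa-1)k}U(\frs_\fo)$ for all $\xi$ and $k$. Hence $\|(y_j)_\xi\|\le C|p|^j$ for all $j$, and $\|z_{\xi,k}\,y_j\|\le C|p|^j$ for $j>k$. The assertions follow.
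\end{proof}

\begin{cor}\label{expansion R}
After enlarging $c$, every $a\in R_{n+c}$ satisfies the hypothesis of \ref{expansion} in $Y=R_n$. The components $a_\xi$ lie in $U$ and depend continuously on $a$. The finite vectors of $R_{n+c}$ lie in $U$, and its invariants are $E$.
\end{cor}

\begin{proof}
By \ref{norms} (ii) we can write $a=\sum a_i$, with $a_i\in U$ of degree $\le i$ and $\|a_i\|_n\le C_n|p|^{ci}\|a\|_{n+c}$. The size of $a_i$ is $O(i+1)$, so the hypothesis holds if $c$ is large. Finally, the isotypic components of $U$ are finite-dimensional, and $U^\frs=E$ \cite{Kos}.
\end{proof}

\subsection{Localization}

\begin{para}\label{localization}{\it The ring $\cA$.} Let $Y$ be a bimodule over two Ore domains with fraction fields $K$ and $K'$. Suppose that $Y$ is torsion-free on both sides, and is a union of sub-bimodules which have finite rank on both sides. A nonzero element of either ring acts injectively on $K\ot Y$ and on $Y\ot K'$, hence bijectively, by counting dimensions. Therefore $K\ot Y=Y\ot K'$.

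Let $K_H$ be the fraction field of $A_H$, and put $K_n=K_{N_n}\sub\cF_n$. The preceding remark shows that $A_H\setminus\{0\}$ is an Ore set in $A$, with localization
\[\cA=\bigoplus_{g\in\oG/H}\delta_gK_H=\bigoplus_{g\in H\backslash\oG}K_H\delta_g\;.\]
Counting dimensions also gives $K_H=A_H\ot_{A_{H'}}K_{H'}=K_{H'}\ot_{A_{H'}}A_H$ for $H'\sub H$. So $\cA$ does not depend on $H$.
\end{para}

\begin{lemma}\label{Hartogs}
Let $u\in\cA$. If $sUu\sub A$ for some $0\ne s\in A_{n_0}$, then $u\in A$.
\end{lemma}

\begin{proof}
We may assume $u\in K_{n_0}$. Fix $n$, and replace $s$ by a nonzero left multiple in $A_{n+c}$. Write $u=\sum u_h\delta_h$, with $u_h\in K_{n+c}$ and $h\in N_{n+c}\backslash N_{n_0}$. The set
\[\{a\in R_n\mid aUu_h\sub R_n\}\]
is a closed $U$-sub-bimodule of $R_n$ containing $s$. By \ref{expansion R} it contains all $s_\xi$, and hence a nonzero two-sided ideal $J$ of $U$.

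The zero set of $\gr\,J$ is a proper $\Gsc$-stable closed subset of $\cN$, so it has codimension at least two. Since $\cN$ is normal \cite{Kos}, we have $\Ext^1_{\gr\,U}(\gr(U/J),\gr\,U)=0$. Hence $\Ext^1_U(U/J,U)=0$, and by flatness $\Ext^1_U(U/J,R_n)=0$. The map $J\ra R_n$, $a\mapsto au_h$, therefore extends to $U$. This means that $u_h\in R_n$.

So the image of $u$ in $\cF_n\ot_{A_n}A_{n_0}$ lies in $R_n\ot_{A_n}A_{n_0}$ for every $n$. By (\ref{presentation}) these images define an element of $A_{n_0}$. It has the same image in $\cF_{n_0}$ as $u$, so it equals $u$.
\end{proof}

\begin{prop}\label{centralizer}
The centralizer of $\frs$ in $\cA$ is $E$. The simple $(U,K_n)$-bimodules $\delta_gK_n$, for $g\in\oG/N_n$, are pairwise non-isomorphic.
\end{prop}

\begin{proof}
Let $u$ commute with $\frs$. By \ref{Hartogs}, $u\in A$. Each component of $u$ in $\bigoplus\delta_gA_n$ also commutes with $\frs$. So \ref{outer} gives $u\in A_{n-c}$ for all large $n$, and $u\in E$ by \ref{expansion R}. If $f:\delta_gK_n\ra\cA$ is a bimodule map, then $f(\delta_g)\delta_g^{-1}$ commutes with $\frs$. Hence $f$ is a multiple of the inclusion.
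\end{proof}

\subsection{Automatic continuity}

\begin{lemma}\label{hump}
Let $T$ be a continuous endomorphism of a Fr\'echet space $Y$. Let $0\ne b\in R_n$ satisfy $\bigcap_jb^jR_n=0$. Then every linear map $\psi:Y\ra R_n$ with $\psi(Ty)=b\,\psi(y)$ is continuous.
\end{lemma}

\begin{proof}
The right ideals $b^jR_n$ are closed. By the closed graph theorem it suffices to show that $\psi$ is continuous modulo each of them. Suppose not. Replacing $T$ and $b$ by powers, we may assume that $\psi$ is discontinuous modulo $bR_n$. Since the norm is multiplicative, $\psi T^k$ is then discontinuous modulo $b^{k+1}R_n$.

Fix an invariant ultrametric on $Y$. Choose inductively $y_k\in Y$ such that $T^iy_k$ is within $2^{-k}$ of $0$ for all $i\le k$, and
\[\|\psi(T^ky_k)\bmod b^{k+1}R_n\|>k+\Big\|\psi\Big(\sum_{i<k}T^iy_i\Big)\Big\|\;.\]
Then $y=\sum T^iy_i$ converges, and $\sum_{i>k}T^iy_i\in T^{k+1}Y$. Hence $\|\psi(y)\|>k$ for all $k$, which is absurd.
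\end{proof}

\section{Supports in invertible bimodules}\label{supports}

In this section and the next we fix two triples and an invertible $(A,B)$-bimodule $Q$, with inverse $P$. The pairings $Q\times P\ra A$ and $P\times Q\ra B$ are written as products. Superscripts $A$ and $B$ distinguish the objects attached to the two algebras, and $\cB$ is the localization of $B$.

\subsection{Continuity}

Choose $q_i\in Q$ and $p_i\in P$ with $\sum_{i=1}^rq_ip_i=1$. Then $q\mapsto(p_iq)$ embeds $Q$ as a direct summand of the right module $B^r$. A subset of $Q$ is {\it right-bounded} if it lies in some $B_\Sigma^r$, and then it carries the {\it right topology}. Similarly, an embedding $q\mapsto(qp_i')$ into the left module $A^r$ defines left-bounded sets and the left topology. These notions do not depend on the choices.

\begin{prop}\label{continuity}
A subset of $Q$ is left-bounded if and only if it is right-bounded. On such subsets the two topologies agree.
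\end{prop}

\begin{proof}
The map $\iota(a)=(p_iaq_j)$ is an isomorphism of $A$ onto $eM_r(B)e$, where $e=\iota(1)$. Put $N=N^A_{n_0}$. For a compact open $\Sigma\sub\oG_2$, let $N_\Sigma$ be the set of $h\in N$ with $\iota(\delta_h)\in M_r(B_\Sigma)$. By \ref{centralizer}, $N_\Sigma$ is the projection to $N$ of
\[\big\{(h,u)\in N\times M_r(B_\Sigma)\ \big|\ u=eue\ne0,\ \ u\,\iota(x)=\iota(\Ad(h)x)\,u\ \mbox{ for all }x\in\frs_1\big\}\;.\]
This is a locally closed subset of a Polish space. So $N_\Sigma$ is analytic, and has the Baire property \cite[21.6]{Ke}. Countably many $N_\Sigma$ cover $N$, hence one of them is not meager. By Pettis' theorem \cite[9.9]{Ke}, the product $N_\Sigma N_\Sigma$ has an interior point, and finitely many of its translates cover $N$. Therefore $N=N_{\Sigma'}$ for some $\Sigma'$.

It follows that each right-bounded set lies in a closed right-bounded subspace $Y\sub Q$ which is stable under left multiplication by $N$. This is a Fr\'echet space, and each $\delta_h$ acts continuously on it. Consider the countably many coordinate maps
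\[\psi:\ Q\longrightarrow A^r=\bigoplus A_{n_0}\delta_g\longrightarrow A_{n_0}\longrightarrow R^A_{n_0}\;.\]
They are left $A_{n_0}$-linear, and they separate points by \ref{domain}. Take $h=\exp(x)\in N$ with $x\ne0$. In $R^A_{n_0}$ the element $\delta_h-1$ is the product of $x$ and a unit commuting with $x$. By \ref{norms} (iii) and \ref{hump}, each $\psi$ is continuous on $Y$.

Every element of $Y$ is killed by almost all $\psi$. By Baire's theorem, almost all $\psi$ vanish on $Y$, so $Y$ is left-bounded. The inclusion of $Y$ into some $A_\Sigma^r$ has closed graph, hence is continuous. The converse is the mirror image.
\end{proof}

From now on we speak simply of {\it bounded} sets. By \ref{continuity}, $Q$ is a union of bounded $(A_{n_0},B_{n_0})$-sub-bimodules, and the maps $A_{n_0}\ra Q$, $a\mapsto aq$, are continuous.

\subsection{The localized bimodule}

By \ref{localization},
\[V:=\cA\ot_AQ=Q\ot_B\cB\]
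is an invertible $(\cA,\cB)$-bimodule. Its inverse $V^{-1}$ is the localization of $P$. A subset of $V$ is called {\it bounded} if it lies in a finite-dimensional right $K^B_n$-subspace, or equivalently in a finite-dimensional left $K^A_n$-subspace. To shorten the language, we call $(U_\lambda,K^B_n)$-bimodules {\it $n$-modules}, and their morphisms {\it $n$-linear}.

\begin{lemma}\label{smooth}
Let $S\sub V$ be a bounded $n$-submodule, and let $f:S\ra V$ be $n$-linear. For all large $n'$, the space $S$ is stable under $K^A_{n'}$ and $f$ is $K^A_{n'}$-linear.
\end{lemma}

\begin{proof}
Give $V\sub\cB^r=\bigoplus\delta_gK^B_n$ the maximum norm defined by $\|\cdot\|_n$. The graph $\Gamma\sub V^2$ of $f$ is closed, since it is defined by $K^B_n$-linear equations. Let $(v_i)$ be a basis of $\Gamma$. The maps $a\mapsto av_i$ are continuous on $A_{n_0}$. So by (\ref{presentation}) there are $n'$ and $C$ with $\|av_i\|\le C\|a\|_{n'}$ for $a\in A_{n'}$. As $U_\lambda$ is dense in $A_{n'}$ for the norm $\|\cdot\|_{n'}$, we get $A_{n'}\Gamma\sub\Gamma$. Counting dimensions gives $K^A_{n'}\Gamma=\Gamma$.
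\end{proof}

\begin{prop}\label{semisimple}
$V$ is a semisimple $n$-module. Its isotypic components are bounded, and $\oG_1$ permutes them transitively, with compact open stabilizers.
\end{prop}

\begin{proof}
Let $S\sub V$ be a simple bounded $n$-submodule. By \ref{smooth}, $\sum_g\delta_gS=\cA S$. Now $V^{-1}S$ is a nonzero left ideal of $\cB$ which is stable under right multiplication by $K^B_n$. By \ref{centralizer} it contains some $\delta_g$, so it equals $\cB$. Hence $\cA S=VV^{-1}S=V$. This proves semisimplicity and transitivity.

Choose a bounded $(K^B_n,K^A_n)$-sub-bimodule $S'\sub V^{-1}$ which contains the elements $p_i'$. For any $n$-linear map $f:S\ra V$, the product $f(S)S'\sub\cA$ is a quotient of the $(U_\lambda,K^A_n)$-bimodule $S\ot_{K^B_n}S'$, which has finite length. By \ref{centralizer}, only finitely many $\delta_gK^A_n$ are isomorphic to composition factors of this bimodule, and $f(S)S'$ lies in their sum. As $v\mapsto(vp'_i)$ embeds $V$ into $\cA^r$, the isotypic component $I$ of $S$ is bounded.

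The stabilizer of $I$ is open by \ref{smooth}. It moves the support of a nonzero element of $I\sub\cA^r$ within a fixed compact set, so it is compact.
\end{proof}

\subsection{The support decomposition}\label{decomposition}

Let $\cI_n$ be the set of isotypic components of the $n$-module $V$. Let $\cC$ be the set of bounded subspaces $S\sub V$ with the following property: for all large $n$, the space $S$ is a $(K^A_n,K^B_n)$-sub-bimodule, and every $(K^A_n,K^B_n)$-linear map $S\ra V$ has image in $S$. This definition is symmetric in left and right, and $\oG_1\times\oG_2$ acts on $\cC$.

By \ref{smooth} and \ref{semisimple}, $S$ lies in $\cC$ if and only if, for all large $n$, it is a finite sum of members of $\cI_n$. Note that a sum of members of $\cI_n$ which is stable under $N^B_{n'}$, where $n'\le n$, is also a sum of members of $\cI_{n'}$. Indeed, it is an $n'$-submodule which is stable under all $n'$-linear endomorphisms of $V$. It follows that $\cC$ is closed under sums, intersections and relative complements. So $\cC$ is a Boolean ring.

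\begin{lemma}\label{nonzero}
$\cC$ has a nonzero element which is stable under $N^B_{n_0}$.
\end{lemma}

\begin{proof}
Fix $I\in\cI_{n_0}$, and let $I_n$ be the smallest sum of members of $\cI_n$ which contains $I$. The finite group $N^B_{n_0}/N^B_n$ acts on $\cI_n$ from the right. A simple $n_0$-module is the sum of the right translates of any of its simple $n$-submodules. Therefore $I_n$ is the sum over a single orbit of this group. In particular $I_n$ is bounded and stable under $N^B_{n_0}$, so it is a sum of members of $\cI_{n'}$ for $n_0\le n'\le n$. Hence $I_n\sub I_{n+1}$.

The left and right actions commute, so two left translates of $I_n$ are either equal or meet in zero. Thus the stabilizer of $I_n$ in $\oG_1$ is $J_n=\{g\mid\delta_gI\sub I_n\}$. By transitivity on $\cI_{n_0}$ we have $I_n=\sum_{g\in J_n}\delta_gI$. The group $J_n$ contains the stabilizer of $I$ with finite index, so it is compact and open. Moreover $J_n\sub J_{n+1}$. By (G2) the $J_n$, and with them the $I_n$, are eventually constant. The limiting value of $I_n$ lies in $\cC$.
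\end{proof}

\begin{prop}\label{torsor}
The Stone space $\cY$ of $\cC$ is a principal homogeneous space under each of the topological groups $\oG_1$ and $\oG_2$.
\end{prop}

\begin{proof}
Let $\cC_n\sub\cC$ consist of the elements stable under $N^B_n$. They are finite sums of members of $\cI_n$. By \ref{nonzero} and \ref{semisimple}, $V$ is the direct sum of the atoms of $\cC_n$, and $\oG_1$ permutes these atoms transitively, with compact open stabilizers. Since $\cC=\bigcup\cC_n$, the space $\cY$ is the projective limit of these sets of atoms. So it is the quotient of $\oG_1$ by a compact subgroup. By symmetry it is also the quotient of $\oG_2$ by a compact subgroup.

The two transitive actions commute. Hence all points have the same stabilizer in $\oG_1$, and this is a compact normal subgroup. It is trivial by (G1). The same holds for $\oG_2$.
\end{proof}

Fix $y_0\in\cY$. The rule $gy_0=y_0\theta(g)$ defines an isomorphism of topological groups $\theta:\oG_1\ra\oG_2$. In what follows, $H$ and $H'$ denote small subgroups of $\oG_1$ whose images under $\theta$ are also small.

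\begin{theorem}\label{support theorem}
There are bounded $(A_H,B_{\theta H})$-sub-bimodules $Q_H\sub Q$ such that
\begin{enumerate}
\item[(i)] $Q=\bigoplus_{g\in\oG_1/H}\delta_gQ_H=\bigoplus_{g\in\theta H\backslash\oG_2}Q_H\delta_g$;
\item[(ii)] $Q_{H'}\sub Q_H$ if $H'\sub H$, and $\delta_gQ_H\delta_{\theta g}^{-1}=Q_{H'}$ if $H'=gHg^{-1}$;
\item[(iii)] $Q_H$ is finitely generated projective of rank one on both sides.
\end{enumerate}
The modules $P_H=\{p\in P\mid pQ_H\sub B_{\theta H}\}$ have the corresponding properties in $P$, and $Q_HP_H=A_H$, $P_HQ_H=B_{\theta H}$.
\end{theorem}

\begin{proof}
A compact open set $\Sigma\sub\cY$ corresponds to an element $V_\Sigma\in\cC$. Every partition of $\cY$ into such sets decomposes $V$ as a direct sum, so there are projections $\pi_\Sigma:V\ra V_\Sigma$. Take $\Sigma=Hy_0=y_0\theta(H)$. Then $\pi_\Sigma$ is $(K^A_H,K^B_{\theta H})$-linear. We claim that $\pi_\Sigma(Q)\sub Q$.

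The $q_i$ generate $Q$ as a right $B$-module. For $g\in\oG_2$ and $b\in B_{\theta H}$ we have
\[\pi_\Sigma(q_i\delta_gb)=\pi_{\Sigma g^{-1}}(q_i)\,\delta_gb\;.\]
The distinct sets $\Sigma g^{-1}$ partition $\cY$, so only finitely many of the elements $\pi_{\Sigma g^{-1}}(q_i)$ are nonzero. Choose $0\ne s\in A_{n_0}$ which multiplies all of them into $Q$. Then $s\,\pi_\Sigma(Q)\sub Q$. Now let $v\in\pi_\Sigma(Q)$ and $p\in P$. Since $\pi_\Sigma(Q)$ is stable under $U_\lambda$, we have $sU_\lambda vp\sub A$, and \ref{Hartogs} gives $vp\in A$. Hence $v\in vPQ\sub Q$, which proves the claim.

Put $Q_H=Q\cap V_\Sigma$. Then (i) and (ii) are clear. Being a bounded direct summand of $Q$, the module $Q_H$ is finitely generated projective on both sides. We have $V=V_\Sigma\ot_{K^B_{\theta H}}\cB$ and $\End_\cB(V)=\cA$. Therefore
\[\End_{K^B_{\theta H}}(V_\Sigma)=\{a\in\cA\mid aV_\Sigma\sub V_\Sigma\}=K^A_H\;.\]
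This is a division ring, so $V_\Sigma$ is one-dimensional over $K^B_{\theta H}$, and hence over $K^A_H$. This proves (iii).

In the same way, $A_H$ and $B_{\theta H}$ are the endomorphism rings of $Q_H$ as a right and as a left module. So $Q_H$ is an invertible bimodule. By (i), $P=\Hom_B(Q,B)=B\ot_{B_{\theta H}}P_H$, where $P_H$ is the inverse of $Q_H$. This gives the assertions about $P_H$.
\end{proof}

\section{Relation with Harish-Chandra bimodules}\label{algebraicity}

\subsection{A uniform bound for the adjoint action}

Being continuous, $\theta$ is $\Qp$-analytic. For large $n$ put $H=\theta^{-1}(N^B_n)$, and choose $0\ne q\in Q_H$. We give the line $Q_H\ot_{B_n}\cF^B_n=q\cF^B_n$ the norm $\|qb\|_n=\|b\|_n$.

\begin{prop}\label{bound}
The map $\rmd\theta:\frs_1\ra\frs_2$ is $F$-linear. There is a constant $C$ such that
\[\|xv-v\,\rmd\theta(x)\|_n\le C\,|x|\,\|v\|_n\]
for all large $n$, all $x\in\frs_{1,E}$ and all $v\in q\cF^B_n$.
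\end{prop}

\begin{proof}
Fix $n_1$ with $\theta(N^A_{n_1})\sub N^B_{n_0}$, and put $\frk=\log N^A_{n_1}$. For $x\in\frk$ write $x'=\rmd\theta(x)$, so that $\theta(\exp x)=\exp x'$ and $|x'|\le|p|^2$. The equation $aq=q\,\phi(a)$ defines an isomorphism $\phi:K^A_H\ra K^B_n$. By \ref{continuity}, its restriction to $A_H$ is continuous for $\|\cdot\|_n$. Put $\eta(x)=\phi(x)-x'$.

Let $h=\exp x$ with $x\in\frk$. It normalizes $H$. Let $\tau$ be the automorphism of $K^B_n$ given by $\tau(\phi(a))=\phi(\delta_ha\delta_h^{-1})$. By \ref{support theorem} (ii), $\delta_hq\delta_{\theta h}^{-1}=qu$ for some $0\ne u\in K^B_n$, and then
\[\tau(b)=u\,\delta_{\theta h}\,b\,\delta_{\theta h}^{-1}u^{-1}=u\,\exp(\ad\,x')(b)\,u^{-1}\;.\]
Regard $\tau$ as an operator on the completion of $K^B_n$. By (\ref{inner estimate}), $\|\tau-\exp(\ad\,x')\|\le|p|^n$. Both operators are within $|p|^2$ of the identity, so $\|\log\tau-\ad\,x'\|\le|p|^n$.

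For large $k$, the element $h^{p^k}$ lies in $H$, and $\tau^{p^k}$ is conjugation by $\phi(\delta_h^{p^k})$. Since $p^{-k}(\delta_h^{p^k}-1)\ra x$ in $A_H$, we obtain
\[\log\tau=\lim_kp^{-k}(\tau^{p^k}-1)=\ad\,\phi(x)\;.\]
Consequently $\|[\eta(x),b]\|_n\le|p|^n\|b\|_n$ for all $x\in\frk$ and $b\in K^B_n$.

Both $\phi$ and $\rmd\theta$ preserve brackets, so
\[\eta([x,y])=[\eta(x),y']-[\eta(y),x']+[\eta(x),\eta(y)]\;.\]
Let $\|\eta\|$ be the maximum of $\|\eta(x)\|_n$ on $\frk$. Since $\|x'\|_n,\|y'\|_n\le|p|^{-n}$, the right hand side has norm at most $\max(1,|p|^n\|\eta\|)$. As $\frs_1$ is semisimple, the brackets $[x,y]$ span a lattice containing $p^m\frk$, for some $m$ independent of $n$. Thus $|p|^m\|\eta\|\le\max(1,|p|^n\|\eta\|)$. For $n>m$ this forces $\|\eta\|\le|p|^{-m}$.

For $t\in F$ and $x\in\frs_1$, the element $\rmd\theta(tx)-t\,\rmd\theta(x)=t\eta(x)-\eta(tx)$ of $\frs_2$ has bounded norm as $n\ra\infty$. By \ref{norms} (i) it is zero. Finally, for $v=qb$ we have $xv-vx'=q\big(\eta(x)b+[x',b]\big)$, which gives the estimate.
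\end{proof}

The isomorphism $\rmd\theta$ comes from an $F$-isomorphism of the adjoint groups. This agrees with $\theta$ on $\oG_1$, because $\Ad(\theta g)=\rmd\theta\circ\Ad(g)\circ\rmd\theta^{-1}$. From now on we identify $\oG_1=\oG_2$ and $\frs_1=\frs_2=\frs$, use the same lattice $\frs_\fo$ on both sides, and define $\tG$ as in \ref{twisted dfn}.

\subsection{Finite vectors}

\begin{para}\label{germs}{\it The part supported at the identity.} Put $\hX=\bigcap_HQ_H$. This is a $(U_\lambda,U_\mu)$-bimodule, on which $\tG$ acts continuously in the vector variable by $v\mapsto\delta_{g_1}v\delta_{g_2}^{-1}$. Put $\hX_n=Q_{N_n}\ot_{B_n}R^B_n$. It is a finitely generated projective $R^B_n$-module, and the norm of \ref{bound} defines its Banach topology. By (\ref{presentation}) and \ref{support theorem}, for fixed large $n_1$,
\[Q_{N_{n_1}}=\varprojlim_n\bigoplus_{h\in N_{n_1}/N_n}\delta_h\hX_n\;.\]
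Hence $\hX=\varprojlim\hX_n$, and the norms $\|\cdot\|_n$ define the topology induced from $Q$. The transition maps have dense image, because $\hX_n=\hX_{n+1}R^B_n$. So $\hX$ is dense in each $\hX_n$, by the Mittag-Leffler theorem. Let $X\sub\hX$ be the sub-bimodule of finite vectors. In the same way $P$ gives $X'\sub\hX'$.
\end{para}

\begin{prop}\label{dense}
$X$ is dense in $\hX$.
\end{prop}

\begin{proof}
In this proof $u\cdot v$ denotes the adjoint action of $U(\frs_E)$ on $\hX$. Call a nilpotent element $e\in\frs_E$ {\it entire} if for every $n$ and every $\epsilon>0$ there are $n'$ and $C'$ with
\[\|e^k\cdot v\|_n\le C'\epsilon^k\|v\|_{n'}\qquad(k\ge0,\ v\in\hX)\;.\]

{\it Step 1: root vectors and their conjugates are entire.} For $g\in\tG$, the operator $e^k$ equals $g^{-1}\circ(\Ad(g)e)^k\circ g$. The operators $g^{\pm1}$ are continuous, and the constant $C$ of \ref{bound} does not depend on $n$. So for every $n$ there are $n'$ and $C'$ with
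\[\|e^k\cdot v\|_n\le C'\big(C\,|\Ad(g)e|\big)^k\|v\|_{n'}\;.\]
Taking for $g$ a lift of a power of the element $t$ of \ref{group facts}, we see that all elements of $\frn^\pm_E$ are entire. If $e$ is entire, its exponential series defines a continuous automorphism of $\hX$, which conjugates the action of $x$ into that of $\exp(\ad\,e)x$. Hence the set of entire elements is stable under $\exp(\ad\,e)$. The claim now follows from (G4).

\vskip5pt

{\it Step 2: matrix coefficients are analytic on $\Gsc$.} Let $v\in\hX$, and let $\ell$ be a continuous linear form on $\hX$. There is a formal function $f$ at $1\in\Gsc$ with $(uf)(1)=\ell(u\cdot v)$ for all $u\in U(\frs_E)$. If $e_1,\ldots,e_m$ are entire, then
\[f\big(\exp(s_1e_1)\cdots\exp(s_me_m)\big)=\sum_k\frac{s_1^{k_1}\cdots s_m^{k_m}}{k_1!\cdots k_m!}\,\ell(e_1^{k_1}\cdots e_m^{k_m}\cdot v)\]
converges on all of affine space. In $\SL_2$, with $x_\pm$ the two root subgroups, one has
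\[{\rm diag}(a,a^{-1})=x_+(a-1)\cdot\big(x_-(1)\,x_+(a^{-1}-1)\,x_-(1)^{-1}\big)\cdot x_-(1-a)\;.\]
Apply this to the simple coroots. It shows that the general element of the open Bruhat cell $\Omega\ni1$ can be written as $\prod\exp(s_ie_i)$, where the $e_i$ are conjugates of root vectors and the $s_i$ are regular functions on $\Omega$ vanishing at $1$. So $f$ extends to a rigid analytic function on $\Omega$. The same applies to $g\Omega g^{-1}$ for $g\in\Gsc(E)$.

These open sets cover $\Gsc$, since every geometric point is conjugate to a point of $\Omega$ and $\Gsc(E)$ is Zariski dense. Their intersections are smooth and connected, and contain $1$. Hence the extensions glue to a rigid analytic function $f$ on $\Gsc$.

\vskip5pt

{\it Step 3: expansion.} Embed the Chevalley group scheme of $\Gsc$ as a closed subscheme of an affine space over $\fo$. By Kiehl's Theorem B, $f$ is the restriction of an entire power series. Its part of degree $i$ is a finite vector of size $O(i+1)$. Let $Y$ be the Banach algebra of functions on the intersection of $\Gsc$ with the unit polydisc. In $Y$ these parts tend to zero faster than any geometric sequence. So \ref{expansion} applies to $f\in Y$, and the components $f_\xi$ are regular functions of type $L(\xi)$.

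In particular $\ell\big(p^{-k}(z_{\xi,k+1}-z_{\xi,k})\cdot v\big)$ is bounded in $k$, for every $\ell$. Weakly bounded sets are bounded, so $z_{\xi,k}\cdot v$ converges to some $v_\xi\in\hX$. We have $\ell(u\cdot v_\xi)=(uf_\xi)(1)$ for all $u$ and $\ell$. Thus the annihilator of $L(\xi)$ kills $v_\xi$, and $v_\xi\in X$. Finally $\ell(v)=\sum f_\xi(1)=\sum\ell(v_\xi)$. So a form $\ell$ vanishing on $X$ is zero, and the Hahn--Banach theorem concludes the proof.
\end{proof}

\begin{prop}\label{X invertible}
$X$ is an invertible $(U_\lambda,U_\mu)$-bimodule with inverse $X'$. Multiplication $X\ot_{U_\mu}B\ra Q$ is bijective.
\end{prop}

\begin{proof}
The space $X'X$ consists of finite vectors in $\bigcap B_n$. By \ref{expansion R} it is an ideal of $U_\mu$. By \ref{dense}, \ref{germs} and their mirror images, $X$ is dense in $Q_{N_n}\ot_{B_n}R^B_n$ and $X'$ is dense in $R^B_n\ot_{B_n}P_{N_n}$. Since $P_{N_n}Q_{N_n}=B_n$, the closure of $X'X$ in $R^B_n$ contains $1$. The invariant component $a\mapsto a_0$ is continuous for large $n$, so some element of $X'X$ has nonzero invariant component. As $X'X$ is stable under $\frs$, it contains $1$. Thus $X'X=U_\mu$, and by symmetry $XX'=U_\lambda$.

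Write $1=\sum x_ix_i'$ with $x_i\in X$ and $x'_i\in X'$. Then $q\mapsto\sum x_i\ot x'_iq$ is inverse to the multiplication map.
\end{proof}

\subsection{Invertible Harish-Chandra bimodules}

A {\it Harish-Chandra bimodule} is a finitely generated $U(\frs_E)$-bimodule all of whose vectors are finite. We recall the following result of Bernstein and Gelfand \cite[5.9]{BG}, over an algebraically closed field. Let $\mu$ be dominant. Then the functor $X\mapsto X\ot_{U_\mu}M(\mu)$, from Harish-Chandra bimodules killed on the right by $\frm_\mu$ to category $\cO$, is fully faithful. The simple quotients of modules in its image have highest weights which are minimal in their $W^\circ_\mu$-orbits.

\begin{prop}\label{HC}
There are anti-dominant weights $\lambda',\mu'$ of $\frs_E$, defining the infinitesimal characters of $U_\lambda$ and $U_\mu$, such that $\lambda'-\mu'$ is integral, $W^\circ_{\lambda'}=W^\circ_{\mu'}$, and $X\cong T^{\lambda'}_{\mu'}(U_\mu)$ as bimodules.
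\end{prop}

\begin{proof}
We may extend scalars to an algebraic closure, since $\Hom$ between Harish-Chandra bimodules commutes with this extension and $\End(X)=E$. We regard $\lambda$ and $\mu$ as weights of $\frs_E$, and take $\mu$ dominant.

The bimodule $X$ is a quotient of $L\ot U_\mu$ for some finite-dimensional $L$, and similarly for $X'$. So $\Phi=X\ot_{U_\mu}-$ is an equivalence between the categories of $U_\mu$-modules and of $U_\lambda$-modules in $\cO$. It preserves Gelfand--Kirillov dimension, and it changes weights by integral amounts. The module $M'=\Phi M(\mu)$ is indecomposable, hence lies in one block of $\cO$. Replace $\lambda$ by the dominant weight of this block. Then $\lambda-\mu$ is integral.

Recall that a dominant Verma module is the projective cover of its simple quotient, and that every simple module in its block is one of its composition factors \cite[3.8, 4.9, 5.1]{Hu}. So $\Phi L(\mu)$ is a composition factor of $M(\lambda)$. This gives a nonzero map $M'\ra M(\lambda)$. It also shows that $\Phi^{-1}M(\lambda)$ lies in the block of $\mu$. Hence $L(\lambda)$ is a composition factor of $M'$, and there is a nonzero map $M(\lambda)\ra M'$.

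Let $d$ be the number of positive roots. Nonzero submodules of a Verma module have Gelfand--Kirillov dimension $d$, and proper quotients have smaller dimension. The same is then true of $M'$. So both maps are injective, and $M'\cong M(\lambda)$.

By the result recalled above, $\lambda$ is minimal in its $W^\circ_\mu$-orbit. It is also maximal there, because it is dominant. Hence $W^\circ_\mu\sub W^\circ_\lambda$, and equality holds by symmetry. Let $\lambda',\mu'$ be the images of $\lambda,\mu$ under the longest element of their common integral Weyl group. Then $T^{\lambda'}_{\mu'}M(\mu)\cong M(\lambda)$ by \cite[7.6]{Hu}. Full faithfulness gives $X\cong T^{\lambda'}_{\mu'}(U_\mu)$.
\end{proof}

\section{Classification of equivalences}\label{equivalences}

\subsection{Strict infinitesimal characters}

\begin{lemma}\label{restriction}
{\rm (i)} Every equivalence $\cM_2\ra\cM_1$ restricts to an equivalence $B\md\ra A\md$.

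{\rm (ii)} Let $(\bG,\lambda,\omega_1)$ be a triple. Every equivalence $\Dmu\ra\Dlambda$ restricts to an equivalence $B\md\ra A\md$, where $B$ is the algebra of some triple $(\bG,\mu,\omega_2)$.
\end{lemma}

\begin{proof}
By \ref{centralizer} the center of $A$ is $E$. Hence the center of the target category acts on all $A$-modules through one character. The $A$-modules are exactly the objects on which it acts in this way, because $\frz_E$ and $D(Z)$ map to the center of the category.

Transport this character to the source category. The center acts through it on some nonzero object, so its restriction to $\frz_E$ is $\chi_\mu$. In case (ii), its restriction to $D(Z)$ is given by a locally analytic character $\omega_2$. Indeed, for an open subgroup $Z_0\cong\Z_p^k$, the ring $D(Z_0)$ is a quotient of the ring of analytic functions on an open polydisc, and every $E$-valued character of that ring is evaluation at a point. In both cases the nonzero object is a $B$-module. So the transported character is the one which defines $B\md$.
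\end{proof}

\begin{theorem}\label{strict}
Every equivalence $B\md\ra A\md$ is isomorphic to the restriction of a twisted translation functor.
\end{theorem}

\begin{proof}
By Morita theory the equivalence is $Q\ot_B-$, for an invertible bimodule $Q$. Let $\theta$, $X$, $\lambda'$ and $\mu'$ be as in section \ref{algebraicity}, and put $\nu=\lambda'-\mu'$. By \ref{HC},
\[\Hom_{\frs_E}(L(\onu),X)=\Hom_{\rm bimod}(L(\onu)\ot U_\mu,X)\cong\End(X)=E\;.\]
So $X$ contains exactly one copy $L$ of $L(\onu)$, and multiplication induces an isomorphism $\pr_{|\lambda|}(L\ot U_\mu)\ra X$.

The group $\tG$ acts on $\frs$ through the adjoint group, so it preserves $L$. Its subgroup $Z_1\times Z_2$ acts by $\omega_1\ot\omega_2^{-1}$. For $x\in\frs$ close to $0$, left and right multiplication by $\delta_{\exp x}$ on a Banach space $\hX_n$ are given by exponential series, by \ref{continuity} and (\ref{presentation}). So $\exp(x)$ acts on $L$ as $\exp(\ad\,x)$. Thus $L$ is locally analytic, and $(\theta,L)$ is as in \ref{twisted dfn}.

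By \ref{X invertible}, multiplication gives a bijection
\[\cT_{\theta,L}(B)=\pr_{|\lambda|}(L\ot_EB)\longrightarrow Q\;,\]
which is right $B$-linear and $G_1$-equivariant. The source is an invertible $(A,B)$-bimodule, by \ref{twisted equivalence} and \ref{restriction}. So \ref{continuity} applies to both sides. Since $E[H]$ is dense in $A_H$, the bijection is $A$-linear. Finally, $\cT_{\theta,L}=\cT_{\theta,L}(B)\ot_B-$ on $B\md$.
\end{proof}

\subsection{Generalized infinitesimal characters}

\begin{lemma}\label{derivations}
For any triple, every $E$-linear derivation $\partial:D\ra A$ is inner.
\end{lemma}

\begin{proof}
The restriction $\gamma=\partial|_{\frs_E}$ is a $1$-cocycle, with values in some $A_\Sigma$. We take $\Sigma$ to be a union of cosets $gN_{n_0}$ which contains $1$. The action of $\frs_E$ on $A$ preserves supports. Consider the set of $g\in\oG$ such that the part of $\gamma$ supported on a compact open neighborhood of $g$ is never a coboundary. This set lies in $\Sigma$. Applying $\partial$ to $\delta_gx=(\Ad(g)x)\delta_g$ shows that all conjugates of $\gamma$ are cohomologous to $\gamma$. So the set is stable under conjugation, and by (G1) it is contained in $\{1\}$. Hence, for every $n$, the cocycle $\gamma$ is cohomologous in $A_\Sigma$ to a cocycle $\gamma'$ with values in $A_{n+c}$.

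Let $(x_i)$ and $(x^i)$ be dual bases for the Killing form, and put $b=\sum[x_i,\gamma'(x^i)]$. The cocycle identity shows that $[x,b]$ is the image of $\gamma'(x)$ under the Casimir operator. For $\xi\ne0$, the Casimir eigenvalue $c_\xi$ on $L(\xi)$ is a positive rational number with bounded denominator, and is $O(s(\xi)^2)$. So $|c_\xi|^{-1}=O(s(\xi)^2)$ for the $p$-adic absolute value. By \ref{expansion R}, the series $b'=\sum_{\xi\ne0}c_\xi^{-1}b_\xi$ converges in $R_n$. The invariant component of $\gamma'$ vanishes because $\frs$ is perfect. Therefore $\gamma'(x)=[x,b']$.

Thus the set $S_n$ of $\beta\in A_\Sigma\ot_{A_n}R_n$ with $\gamma(x)=[x,\beta]$ for all $x$ is not empty. By \ref{outer} and \ref{expansion R}, for large $n$ the image of $S_{n+c}$ in $S_n$ is a single coset of $E$. So $\varprojlim S_n$ is not empty, and $\gamma$ is a coboundary in $A$ by (\ref{presentation}).

Subtracting an inner derivation, we may assume $\partial(\frs)=0$. Then $\partial(\delta_g)\delta_g^{-1}$ commutes with $\frs$. By \ref{centralizer} it defines a homomorphism $\oG\ra E$, which vanishes by (G3). Let $\psi:A\ra R_{n_0}$ be one of the coordinate maps used in the proof of \ref{continuity}. The restriction of $\psi\partial$ to $D(N_{n_0})$ commutes with left multiplication by $\frs$, so it is continuous by \ref{hump}. It vanishes on the dense subspace $E[N_{n_0}]$, hence is zero. It follows that $\partial=0$.
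\end{proof}

\begin{theorem}\label{classification}
Every equivalence $\cM_2\ra\cM_1$ is isomorphic to a twisted translation functor.
\end{theorem}

\begin{proof}
By \ref{restriction}, \ref{strict} and \ref{twisted equivalence}, it suffices to prove the following. If an auto-equivalence $\Psi$ of $\cM(\bG,\lambda,\omega)$ is isomorphic to the identity on $A\md$, then it is isomorphic to the identity.

Put $\frm=\frm_\lambda\cap U(\frs_E)$ and $D_k=D/\frm^kD$. The algebra $U(\frs_E)$ is free over its center \cite{Kos}, and its completions $\widehat{U(p^n\frs_\fo)}[1/p]$ are flat over it. So the Koszul complex of a regular sequence generating $\frm$ is acyclic on these completions. By the Mittag-Leffler theorem it is acyclic on $D(N_{n_0})$, and hence on $D$. The local flatness criterion now gives
\[\frm^kD/\frm^{k+1}D\cong A\ot_E\frm^k/\frm^{k+1}\;.\]

The $D_k$-modules are the objects with a filtration of length $k$ whose subquotients are $A$-modules. So $\Psi$ preserves $D_k\md$ and commutes with $M\mapsto M/\frm^kM$. Put $Q_k=\Psi(D_k)$. This is a $D_k$-bimodule, projective as a left module, and $Q_{k+1}/\frm^kQ_{k+1}=Q_k$. We construct compatible elements $v_k\in Q_k$ which are bases of the left modules and commute with $D$. For $k=1$ such an element exists by assumption.

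Given $v_k$, lift it to $v\in Q_{k+1}$. This is a basis, by projectivity and Nakayama's lemma. Write $vd=\alpha(d)v$ for $d\in D$. Then $d\mapsto\alpha(d)-d$ is a derivation $D\ra\frm^kD/\frm^{k+1}D$. By \ref{derivations} it has the form $d\mapsto[d,b]$, and we can take $v_{k+1}=(1+b)v$.

The $v_k$ give compatible isomorphisms between $\Psi$ and the identity on the categories $D_k\md$. Every object is the union of its submodules in these categories, and $\Psi$ commutes with colimits. This proves the theorem.
\end{proof}

\subsection{The criterion for equivalence}

\begin{theorem}\label{criterion}
Let $\bG$ satisfy {\rm (H)}. Suppose that every automorphism of $\frs$ is induced by an automorphism of $\bG$, and that $\lambda|_{\Lie(Z)}=\rmd\omega_1$ for a locally analytic character $\omega_1:Z\ra E^\times$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\Dlambda$ and $\Dmu$ are equivalent as $E$-linear categories.
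\item[(b)] There are an automorphism $\sigma$ of $\bG$ and anti-dominant weights $\lambda',\mu'$ such that $\chi_{\lambda'}=\chi_\lambda$, $\chi_{\mu'}=\chi_\mu\circ\sigma$, $W^\circ_{\lambda'}=W^\circ_{\mu'}$, the weight $\nu=\lambda'-\mu'$ is integral, and $L(\onu)$ lifts to a locally analytic representation of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (b). Pull-back along $\sigma$ is an equivalence $\Dmu\ra D(G)\md_{|\mu'|}$. The functor $\pr_{|\lambda|}(L(\onu)\ot_E-)$ from the latter category to $\Dlambda$ is an equivalence, by the proof of \ref{twisted equivalence}.

Assume (a). By \ref{restriction} (ii) and \ref{strict}, there are a character $\omega_2$ and data $\theta,L,\lambda',\mu'$ as in \ref{twisted dfn}. Let $\sigma$ be an automorphism of $\bG$ inducing $\theta$. Restrict $L$ along $G\ra\tG$, $g\mapsto(g,\sigma(g))$. Extend $\lambda'$ and $\mu'$ to $\Lie(Z)$ by $\rmd\omega_1$ and $\rmd(\omega_2\circ\sigma)$, respectively. Then the derivative of $L$ is $L(\onu)$, and (b) holds.
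\end{proof}

\begin{example}\label{examples}
(i) For $\SL_2(F)$ put $a=\pair{\lambda+\rho}{\alpha^\vee}$ and $b=\pair{\mu+\rho}{\alpha^\vee}$. The two categories are equivalent if and only if either $a=b=0$, or $ab\ne0$ and one of $a\pm b$ is an integer.

\vskip5pt

(ii) For $\SL_4(F)$ consider anti-dominant integral weights whose stabilizers are generated by the simple reflections $s_1$, $s_2$ and $s_3$, respectively. The first and the third give equivalent categories. The first and the second do not, although their stabilizers are conjugate.

\vskip5pt

(iii) Let $G={\rm PGL}_3(\Qp)$ with $p\equiv2\bmod3$, and suppose that $p$ is a cube in $E$. There is a locally analytic character $\beta:\Qp^\times\ra E^\times$ with $\beta(z)^3=z$. The map $g\mapsto\beta(\det g)^{-1}g$ lifts the standard representation of $\mathfrak{sl}_3$ to $G$. Its weights are not algebraic for ${\rm PGL}_3$. So condition (i$'$) of the introduction is strictly weaker than (i), even for split semisimple groups.
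\end{example}

\end{document}
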